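# An exact synchronization threshold for phase oscillators with propagation delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which synchronous states are stable on a ring of nonlocally coupled phase oscillators with distance-dependent delays. For every log-concave coupling kernel and every phase lag in $[0,\pi/2)$, synchrony is nonlinearly stable when the largest delay-induced phase shift lies below the first zero of an explicit integral, and unstable at every larger shift. No oscillatory instability precedes this threshold. For the exponential kernel this proves the stability diagram found numerically by Sethia, Sen and Atay. Examples show that the conclusions can fail for more general kernels.

## I. Introduction

When all connections in a network of identical phase oscillators carry the same delay, one sign decides the stability of synchrony [1,2]. A finite propagation speed makes the problem harder. The linearized coupling then alternates between attraction and repulsion with distance, and each spatial mode has a transcendental spectrum. Crook *et al.* [3] treated an infinite line with the delays replaced by phase shifts, and Zanette [4] studied uniform coupling on a ring.

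Sethia, Sen and Atay [5,6] considered the full delay problem on a ring with an exponential kernel. Their synchronization condition rests on three numerical observations: the critical eigenvalue is real, the critical mode is the first Fourier mode, and higher frequency branches are unstable. Later work addressed traveling waves and twisted states [7–9], or networks with phase shifts in place of delays [10,11]. It shows that traveling waves of the same model do undergo Hopf bifurcations [7]. To our knowledge, the three observations on synchrony have remained unproved.

Here we prove all three, for all parameter values. We also extend them from the exponential kernel to every log-concave kernel, from zero to positive phase lag, and from linear to nonlinear stability. The tools are classical: sign-change arguments [12], comparison of log-concave functions with exponentials, and the argument principle. All decimal constants below are values of displayed closed-form expressions.

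## II. Model system and its synchronous states

In the dimensionless form of [6], the phases on the ring $x\in[-1,1]$ obey

$$\partial_t\phi(x,t)=\omega-\int_{-1}^1G(z)\sin\big[\phi(x,t)-\phi(x-z,t-\tau_m|z|)+\alpha\big]dz, \tag{1}$$

where $\tau_m>0$ and $0\le\alpha<\pi/2$. The kernel is even, bounded, nonnegative and nonincreasing in $|z|$, with $\int G=1$. On $[0,\infty)$ we take it right-continuous and zero for $z\ge1$. It is *log-concave* if $\log G$ is concave on its support. Examples are the exponential, Gaussian, top-hat, triangular and raised-cosine kernels of any width.

Put $a=\Omega\tau_m$. The state $\phi=\Omega t$ solves (1) when

$$\omega=a/\tau_m+S(a),\qquad S(a)=\int_{-1}^1G(z)\sin(a|z|+\alpha)\,dz. \tag{2}$$

We consider $\Omega\ge0$. In the setting of [5,6], where $\alpha=0$ and $\omega>0$, this covers every synchronous state, because $aS(a)\ge0$.

Let $J(z)=G(z)\cos(a|z|+\alpha)$. Perturbations $e^{\lambda t+i\pi nx}$ correspond to roots of

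$$\Delta_n(\lambda)=\lambda+\int_{-1}^1J(z)\big(1-e^{-\lambda\tau_m|z|}\cos\pi nz\big)dz. \tag{3}$$

We write

$$W_q(z)=1-\cos qz,\qquad D(q)=\int_{-1}^1JW_{\pi q}\,dz,\qquad D_n=D(n),\qquad d=\int_{-1}^1J\,dz.$$

With $\beta=\pi/2-\alpha$, the first two zeros of $\cos(az+\alpha)$ are $z_0=\beta/a$ and $z_1=(\beta+\pi)/a$. Let $N=\lceil(a-\beta)/\pi\rceil$ be the number of its zeros in $(0,1)$.

We call the state *stable* if every continuous history uniformly close to it yields a solution that stays close and converges, uniformly and exponentially, to $\Omega t+\text{const}$. *Unstable* means Lyapunov unstable modulo constant phase shifts.

## III. Stability of the synchronous solutions

**Theorem 1.** *Let $G$ be log-concave. The function*

$$D_1(a)=\int_{-1}^1G(z)\cos(a|z|+\alpha)(1-\cos\pi z)\,dz$$

*has a smallest positive zero $a_*$, and this zero is simple. For every $\tau_m>0$:*

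1. *If $0\le a<a_*$, the synchronous state is stable.*
2. *If $a=a_*$, the only roots of (3) with $\operatorname{Re}\lambda\ge0$ are $\lambda=0$ for $n=0,\pm1$.*
3. *If $a>a_*$, then $\Delta_1$ or $\Delta_N$ has a positive real root, and the state is unstable.*

**Theorem 2.** *Let $G$ be any nonincreasing kernel that vanishes for $|z|>z_1$, as is automatic when $a+\alpha\le3\pi/2$. The synchronous state is stable if $D_1>0$ and unstable if $D_1<0$.*

We first show that $D_N\ge0$ forces the kernel to decay. Decay makes the repeated sign changes of $J$ harmless, and the first mode then controls all other perturbations.

Three elementary facts are used throughout.

* If $f$ changes sign once, from $+$ to $-$ at $c$, and $h$ is nonincreasing, then $\int fh\ge h(c)\int f$.
* If $h\ge0$ is nonincreasing, then $\int_c^\infty fh$ lies between $h(c)\inf_r\int_c^rf$ and $h(c)\sup_r\int_c^rf$ (second mean value theorem).
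* For $0<s<1$, the ratio $\sin sx/\sin x$ increases on $(0,\pi)$.

In Sections A, B and D we rescale $az$ to $z$. Then $J=G(z)\sin(\beta-z)$ on $[0,a]$, with $z_0=\beta$ and $z_1=\beta+\pi$. We put $t=z-\beta$, $\sigma=\pi/(2\beta)\ge1$ and $E=e^{-\sigma z}$.

### A. Decay of the kernel

**Lemma 1.** *Let $G$ be log-concave. If $a\le2\beta$ or $D_N\ge0$, then*

$$G(2z_0)\le e^{-\pi/2}G(z_0). \tag{4}$$

*Proof.* We may assume $G(2\beta)>0$, so $a>2\beta$. Put $q=N\pi/a$ and $T=W_q\sin(\beta-z)$. The hypothesis reads $\int_0^aGT\ge0$. If $N=1$ then $q<\pi/(2\beta)$. If $N\ge2$ then

$$\frac{2\pi}{\beta+2\pi}\le q\le\frac{2\pi}{\beta+\pi}. \tag{5}$$

In both cases $q\le q_0=2\pi/(3\beta)$.

*Step 1: $\int_0^{2\beta}ET<0$.* Since $W_q/W_{q_0}$ is nondecreasing on $(0,2\beta)$, it suffices to take $q=q_0$. The integral is then

$$\beta\int_0^1[f(1-u)-f(1+u)]\sin\beta u\,du,\qquad f(v)=e^{-\pi v/2}W_{2\pi/3}(v).$$

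The function

$$\log\frac{f(1+u)}{f(1-u)}=-\pi u+4\operatorname{artanh}\frac{\tan(\pi u/3)}{\sqrt3}$$

is convex, vanishes at $0$ with negative slope, and tends to $\infty$ as $u\to1$. So the bracket changes sign once, from $+$ to $-$. Since $\sin\beta u/\sin(\pi u/2)$ is nondecreasing, it suffices to take $\beta=\pi/2$. There

$$\int_0^\pi e^{-z}\cos z\,\Big(1-\cos\frac{4z}3\Big)dz=\frac{(443-96\sqrt3)e^{-\pi}-16}{580}<\frac{12-16}{580}<0.$$

*Step 2: $\int_{2\beta}^aGT\le0$.* This is clear for $N=1$, so let $N\ge2$. Differentiation verifies

$$\int_0^rT=\cos(r-\beta)-\cos\beta-\frac1{1+q}\int_0^r\sin[\beta+(q-1)z]\,dz+\frac{\sin(r-\beta)\sin qr}{1+q}.$$

The maximum over $z_1\le r\le a$ is attained at a zero of $\sin(r-\beta)$ or at $r=a$. At these points the last term vanishes.

By the choice of $N$, the angle $\beta+(q-1)z$ stays in $[0,\pi]$ for $0\le z\le a$. The mean of $\sin$ between $\beta$ and $\varphi$ is concave in $\varphi\in[0,\pi]$. It equals $(1-\cos\beta)/\beta$ at $\varphi=0$ and is at least that at $\varphi=\pi$. Also $r\ge\beta+\pi>\beta(1+q)$. Hence $M=\max_{z_1\le r\le a}\int_{z_1}^rT$ satisfies

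$$M\le2,\qquad \int_0^{z_1}T+M<0. \tag{6}$$

For $0\le s\le\pi/2$, (5) gives $\pi/2\le q(z_1-s)\le2\pi-4s/3$. Thus $W_q(z_1-s)\ge\min\{1,1-\cos(4s/3)\}$, and

$$-\frac1{E(z_1)}\int_{2\beta}^{z_1}ET\ge\frac{1+e^{\pi/2}}2-\int_0^{3\pi/8}e^s\cos\frac{4s}3\,\sin s\,ds>2.9-\frac89>2. \tag{7}$$

Here we used $e^s\cos(4s/3)\le e^{s-8s^2/9}<4/3$ and $\int_0^{3\pi/8}\sin s\,ds<2/3$.

Define $\Lambda(F)=\int_0^{z_1}FT+MF(z_1)$. The second mean value theorem gives $\Lambda(G)\ge\int_0^aGT\ge0$. On the other hand, $\Lambda(1)<0$ by (6), and $\Lambda(E)<0$ by (6), (7) and Step 1.

Suppose that $(G/E)(z_1)\ge(G/E)(\beta)$. The exponential interpolating $G$ at $\beta$ and $z_1$ is then a multiple of $E^s$ with $0\le s\le1$. This is a concave function of $E$, and its chord through the same two points is $A+BE$ with $A,B\ge0$ not both zero. By log-concavity, $G\le A+BE$ on $[0,\beta]$ and $G\ge A+BE$ on $[\beta,z_1]$, with equality at $z_1$. It follows that $\Lambda(G)\le A\Lambda(1)+B\Lambda(E)<0$, a contradiction.

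Therefore $G/E\ge(G/E)(z_1)$ on $[\beta,z_1]$, again by log-concavity. Now (6) and (7) give $\int_{2\beta}^aGT\le(M-2)G(z_1)\le0$.

*Step 3.* We have shown that $\int_0^{2\beta}GT\ge0$. If (4) failed, $G/E$ would lie below its value at $\beta$ on $[0,\beta]$ and above it on $[\beta,2\beta]$. Step 1 would then give $\int_0^{2\beta}GT<0$. ∎

### B. The distant oscillators

The next two lemmas assume

**(H)** either $G$ vanishes beyond $z_1$, or $G$ is log-concave and satisfies (4).

Put $P(z)=z^2(z^2-z_0^2)$.

**Lemma 2.** *Under (H), $\int_{z>z_0}JV\le0$ in each of the following cases:*

* *$V\ge0$ and $V/P$ is nonincreasing for $z>z_0$;*
* *$V=1+\cos qz$ with $qz_0\ge\pi$.*

*Proof.* The first alternative in (H) is immediate. In the second, $G/E$ is at least $(G/E)(z_1)$ on $[\beta,z_1]$ and is nonincreasing beyond $z_1$.

In the first case $GV/(EP)$ has the same two properties. So it suffices to prove $\int_0^rf\sin t\,dt\ge0$ for $r\ge\pi$, where

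$$f=e^{-\pi t/(2\beta)}\,t(t+2\beta)(t+\beta)^2.$$

Since $f$ decreases for $t\ge2\pi$, the minimum over $r$ is $R(\beta)=\int_0^{2\pi}f\sin t\,dt$. The function

$$\ell(t)=\partial_\beta\log f=\frac{\pi t}{2\beta^2}+\frac2{t+2\beta}+\frac2{t+\beta}$$

is convex, and $\ell(\pi)>\pi/\beta>\ell(0)$. Thus $(\ell(t)-\ell(\pi))\sin t\le0$ on $[0,2\pi]$, which gives $R'\le\ell(\pi)R$. It is therefore enough to check $\beta=\pi/2$, where

$$R=\beta^3+\tfrac52\beta^2-3-e^{-2\pi}\big(300\beta^4+245\beta^3+\tfrac{149}2\beta^2-3\big)>7.04-5.53>0.$$

In the second case $q\ge2$. The range $0\le t\le\pi$ contributes at least

$$G(z_1)\Big(2-\frac2{q^2-1}\Big)\ge\frac43G(z_1)$$

to $\int GV\sin t$. Since $G\le G(z_1)e^{\pi-t}$ for $t\ge\pi$, all the negative lobes together contribute at least $-G(z_1)/(1-e^{-\pi})$. The sum is nonnegative. ∎

### C. The first mode controls the others

**Lemma 3.** *Assume (H) and $D_1\ge0$. Then $d>0$, $D(q)>0$ for all real $q>1$, and*

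$$D(n+\nu)+D(n-\nu)>0\qquad(n=1,2,\dots;\ \nu\in\mathbb R;\ (n,\nu)\ne(1,0)). \tag{8}$$

*Proof.* The case $a=0$ is trivial. Rescale the half-ring to $[0,\pi]$, so that $J=G\sin b(z_0-z)$ with $bz_0=\beta$. Write $W=W_1$. Since $D$ is even, it suffices to prove $\int J>0$ and $\int Jw>0$ for

* (I) $w=W_{1-\nu}+W_{1+\nu}$, with $0<\nu\le1$;
* (II) $w=W_p+W_q$, with either $p=0$, $q>1$, or $0\le p\le1$, $q\ge2$.

*Step 1: we may assume $z_0\le z_c=\pi/\sqrt2$.* Otherwise $b<1/\sqrt2$, and $J\ge\tilde J=G\sin b(z_c-z)$ on $[0,\pi]$. As $\tilde J$ changes sign once and $w\ge0$, we may replace $J$ by $\tilde J$ provided $\int\tilde JW\ge0$. We have

$$\int\tilde JW\ge G(z_c)\int_0^{z_c}\big[W(z_c-s)-W(z_c+s)\mathbf 1_{s<\pi-z_c}\big]\sin bs\,ds.$$

The bracket changes sign from $-$ to $+$, and $\sin bs/\sin(s/\sqrt2)$ increases. At $b=1/\sqrt2$ the integral equals $\int_0^\pi W\cos(z/\sqrt2)\,dz=0$. Hence it is nonnegative for smaller $b$.

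*Step 2: a comparison principle.* Put $h=w/W$ and $V=h(z_0)W-w$. Then

$$\int Jw=h(z_0)\int JW-\int JV.$$

By Lemma 2 this is positive if

* (a) $h$ decreases strictly on $(0,z_0]$;
* (b) $V\ge0$ on $[z_0,\pi]$;
* (c) $V/P$ is nonincreasing on $(z_0,\pi]$.

Let $\rho=-h'W/z^3$, $\rho^+=\max(\rho,0)$ and $\xi_j=(z/2\pi j)^2$. We use the expansions

$$\Pi_q(z)=\frac{2W_q}{q^2z^2}=\prod_{j\ge1}(1-q^2\xi_j)^2,\qquad C(z)=z\cot\frac z2=2-4\sum_{j\ge1}\frac{\xi_j}{1-\xi_j}.$$

In particular, $2-C$ is a power series in $z^2$ with positive coefficients.

Given (b), property (c) holds on any interval $(z_0,z')$ where $\rho^+$ is nonincreasing. Indeed, while $\rho>0$,

$$\frac VP=\frac12\int_0^1\rho(y)\frac{\Pi_1(z)}{\Pi_1(y)}\,ds,\qquad y^2=z_0^2+s(z^2-z_0^2).$$

Both factors are nonincreasing in $z$, the second because $\log\Pi_1$ is concave and decreasing in $z^2$. Once $\rho\le0$, both $h(z_0)-h\ge0$ and $W/P$ are nonincreasing.

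*Step 3: family (I).* Here

$$\rho=\frac{2W_\nu}{z^2}\left[\frac{C(z)-C(\nu z)}{z^2}+C(\nu z)\frac W{z^2}\right].$$

The bracket decreases strictly to $C(\nu\pi)/\pi^2\ge0$ at $z=\pi$. So $\rho$ is positive and decreasing on $(0,\pi)$, and (a)–(c) hold.

*Step 4: three facts for family (II).* For $w=W_p+W_q$ with $0\le p\le1<q$,

$$z^4\rho=W_q[C(z)-C(qz)]-W_p[C(pz)-C(z)]. \tag{9}$$

(i) *If $p=0$ or $q\ge\sqrt2$, then $h$ decreases strictly on $(0,\pi/q]$.* On this interval $W_q>W_p$. For $q\ge\sqrt2$, the power series also gives $C(pz)+C(qz)\le2C(z)$.

(ii) *In family (II), $\rho^+$ is nonincreasing for $z<\min(\pi,2\pi/q)$.* The function $B_p=[C(pz)-C(z)]/z^2$ is nondecreasing, and (9) becomes

$$\frac{2\rho}{\Pi_p}=\sum_j\frac{q^2(q^2-1)}{\pi^2j^2}\,\frac{1-q^2\xi_j}{(1-\xi_j)(1-p^2\xi_j)^2}\prod_{i\ne j}\Big(\frac{1-q^2\xi_i}{1-p^2\xi_i}\Big)^2-p^2B_p.$$

Every summand decreases because $q^2\ge1+2p^2$. The factor $\Pi_p$ is positive and nonincreasing.

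(iii) *The function $\bar h=(W_p+2)/W$ satisfies $\bar h(z)\le\bar h(y)$ whenever $y\le z_c$ and $y\le z\le\pi$.* Its associated function $\bar\rho$ obeys

$$2\bar\rho/\Pi_p=4C/(z^4\Pi_p)-p^2B_p,$$

which is decreasing. Thus $\bar\rho^+$ is nonincreasing, and $\bar h$ first decreases and then possibly increases. It remains to check $\bar h(z_c)>\bar h(\pi)$. With $x=pz_c$, this reads

$$\cos x-\cos\sqrt2x<\cot^2(z_c/2)\,(3-\cos x),\qquad\text{where }\cot^2(z_c/2)>0.245.$$

For $x\le2$ the left side is at most $(\sqrt2-1)x$. The function $0.245(3-\cos x)-(\sqrt2-1)x$ is decreasing and is positive at $x=2$. For $2\le x\le z_c$ the left side is below $0.6$, while the right side exceeds $0.7$.

*Step 5: family (II) with $qz_0\le\pi$.* Property (a) follows from (i). For $z\ge\pi/q$,

$$h(z)\le\bar h(z)\le\bar h(\pi/q)=h(\pi/q)\le h(z_0).$$

The middle inequality is (iii) when $q\ge2$ and is obvious when $p=0$. Together with (i), this gives (b). By (ii), property (c) holds for $z\le2\pi/q$.

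For larger $z$ it suffices to show $4V-zV'\ge0$, since $zP'/P\ge4$. Put

$$\psi(x)=4(1-\cos x)-x\sin x=x^2-\frac{x^6}{360}+\frac{x^8}{10080}-\cdots.$$

The alternating series gives $0.72x^2\le\psi(x)\le x^2$ on $[0,\pi]$. Also $h(z_0)\ge h(\pi/q)\ge p^2+4q^2/\pi^2$. With $x=qz\ge2\pi$,

$$4V-zV'=h(z_0)\psi(z)-\psi(pz)-\psi(x)\ge0.29x^2-2.8-\psi(x).$$

This is positive, because $\psi\le8$ on $[2\pi,3\pi]$ and $\psi(x)\le8+x$ beyond.

*Step 6: family (II) with $qz_0>\pi$.* Put $m=\pi/z_0\ge\sqrt2$. Let $\overline W$ equal $W_m$ on $[0,z_0]$ and $2$ on $[z_0,\pi]$. By (i) and (iii), the function $W_p+\overline W$ satisfies (a)–(c). It is therefore enough to prove

$$\int JW_q\ge\int J\overline W. \tag{10}$$

On $[z_0,\pi]$ this is the second case of Lemma 2. On $(0,z_0)$ the ratio $J/\sin mz$ is nonnegative and nonincreasing. So we only need, for $Q=q/m>1$ and $0\le r\le\pi$, that

$$\int_0^r\sin x\,(\cos x-\cos Qx)\,dx=\frac{\sin^2r}2+\frac{1-\cos r\cos Qr-Q\sin r\sin Qr}{Q^2-1}\ge0.$$

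This holds at both endpoints. At an interior critical point $\cos Qr=\cos r$, and the value is at least $\big(\frac12-\frac1{Q+1}\big)\sin^2r\ge0$.

Finally, letting $q\to\infty$ in (10) gives $\int J\ge\int J\overline W>0$. ∎

### D. Crossing the marginal curve

**Lemma 4.** *If $G$ is log-concave, (4) holds and $D_1(a)=0$, then $D_1'(a)<0$.*

*Proof.* Put $g=GW_{\pi/a}$ and $\tilde G=g/z^2$. Then $\tilde G$ is log-concave and nonincreasing, and it satisfies (4). We know that $\int g\sin t=0$ and must show that $\int gz\cos t>0$.

For $z\ge2\beta$, the logarithmic slope of $g$ is at most $2/z-\sigma\le2/\pi-1<-1/3$. The integral $\int_{\pi/2}^re^{-t/3}\sin t\,dt$ is nonnegative for all $r\ge\pi/2$: it is positive at $r=2\pi$ because $e^{\pi/2}>3$, and its later local minima are larger. Hence $\int_{z>2\beta}g\sin t\ge0$.

Consequently $g(\beta+t)\le g(\beta-t)$ for some $t\in(0,\beta)$. For this $t$,

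$$\frac{\tilde G(\beta+t)}{\tilde G(\beta-t)}\le\Big(\frac{\beta-t}{\beta+t}\Big)^2\le e^{-4t/\beta}.$$

Log-concavity now gives $\tilde G(2\beta)\le e^{-2}\tilde G(\beta)$.

If $\tilde G(2\beta)=0$ the claim is immediate. Otherwise write $z=\beta(1+u)$, and note that

$$\cos t\ge\chi(u)=\cos\big(\tfrac\pi2\min(u,2)\big).$$

The function $\chi$ changes sign only at $u=1$. Also $\tilde G\ge e^2\tilde G(2\beta)e^{-2\max(u,0)}$ for $u\le1$, and the reverse inequality holds for $u\ge1$. It thus suffices to show

$$\int_{-1}^\infty(1+u)^3e^{-2\max(u,0)}\chi(u)\,du>0.$$

The range $[-1,0]$ contributes at least $1/5$. The range $[0,2]$ contributes

$$\operatorname{Re}\,[A(1)+e^{-4}A(3)]>0.30,\qquad A(v)=\frac{v^3}s+\frac{3v^2}{s^2}+\frac{6v}{s^3}+\frac6{s^4},\quad s=2-\frac{i\pi}2.$$

The remainder is $-\frac{183}8e^{-4}>-0.42$. The total is positive. ∎

### E. Proof of the theorems

We return to the variables of Section II, with $t$ denoting time.

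*The spectrum.* Assume (H) and $D_1\ge0$. For $n\ge1$,

$$\operatorname{Re}\Delta_n(i\pi\nu/\tau_m)=\tfrac12[D(n+\nu)+D(n-\nu)]\ge0.$$

The function $\operatorname{Re}(\Delta_n-\lambda)$ is bounded and harmonic in the right half-plane, so it is nonnegative there. By (8), the only possible root with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$ for $n=1$. It occurs exactly when $D_1=0$.

For $n=0$ we use the Fourier series, valid for $|\nu|<1$ and $|z|\le1$,

$$\frac{\sin\pi\nu|z|}{\pi\nu}=\frac2{\pi^2}\sum_{n\ge1}\frac{1-(-1)^n\cos\pi\nu}{n^2-\nu^2}\,W_{\pi n}(z). \tag{11}$$

Its coefficients are nonnegative. At $\lambda=i\pi\nu/\tau_m$,

$$\frac{\Delta_0(\lambda)}\lambda=1+\tau_m\int J\,\frac{\sin\pi\nu|z|}{\pi\nu}\,dz-\frac{i\tau_m}{\pi\nu}D(\nu).$$

For $|\nu|\le1$ the real part is at least $1$, by (11) and continuity. For $|\nu|>1$ the imaginary part is nonzero. So $\Delta_0/\lambda$ avoids $(-\infty,0]$ on the imaginary axis, and it tends to $1$ at infinity in the right half-plane. By the argument principle it has no zero with $\operatorname{Re}\lambda\ge0$.

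*Nonlinear stability.* Suppose also that $D_1>0$. Since $d>0$, the Riemann–Lebesgue lemma shows that the functions $\Delta_n$ together have only finitely many roots with $\operatorname{Re}\lambda\ge-d/2$. Choose $\eta\in(0,d/2)$ so that $\Delta_0/\lambda$ and all $\Delta_n$ with $n\ne0$ have no zeros in $\operatorname{Re}\lambda\ge-\eta$.

Let $u=\phi-\Omega t$, let $\bar u$ be its spatial mean, and let $o(t)$ be its maximum minus its minimum on the ring during $[t-\tau_m,t]$. The nonlinear remainder in (1) is at most $o(t)^2/2$. Variation of constants gives the convolution equations

$$u-\bar u=K_1*(u-\bar u)+F_1,\qquad \bar u'=-K_0*\bar u'+F_0.$$

Here $K_0(t)=\int_{\tau_m|z|>t}J\,dz$, and $K_1$ is $J(z)e^{-d(t-\tau_m|z|)}\mathbf 1_{t>\tau_m|z|}$ minus its spatial mean. The forcing terms contain the initial history and the nonlinear remainder. With $\mathcal M(t)=\sup_{0\le s\le t}e^{\eta s}o(s)$, they satisfy $e^{\eta t}|F_j|\le c\,[o(0)+\mathcal M(t)^2]$.

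The Fourier–Laplace symbols of the two equations are $\Delta_n/(\lambda+d)$ for $n\neq0$, and $\Delta_0/\lambda$. The Paley–Wiener–Gelfand theorem [13] states that if a kernel is integrable with weight $e^{\eta t}$, and the symbol has no zeros in $\operatorname{Re}\lambda\ge-\eta$, then the resolvent kernel is integrable with the same weight. Hence $\mathcal M\le c'[o(0)+\mathcal M^2]$. For small $o(0)$, continuity gives $\mathcal M\le2c'o(0)$ for all time. Since $|\partial_tu|\le o(t)$, the function $u$ converges exponentially to a constant.

*Instability.* If $D_n<0$, then $\Delta_n(0)<0$, while $\Delta_n(\lambda)\to+\infty$ as $\lambda\to+\infty$. So there is a positive root. The time-one map on histories modulo constants is smooth, and its derivative at the synchronous state has spectral radius greater than one. Such a fixed point is unstable [14, Theorem 5.1.5]. This completes the proof of Theorem 2.

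*The threshold.* For log-concave $G$, consider the closed set

$$\mathcal A=\{a\ge0: D_n(a)\ge0\text{ for all }n\ge1\}\supset[0,\beta].$$

By Lemma 1, its positive elements satisfy (4). This inequality fails for large $a$, since $G(2z_0)/G(z_0)\to1$. So $\mathcal A$ is bounded.

At each point of $\mathcal A$, Lemma 3 gives $\inf_{n\ge2}D_n>0$. The $D_n$ are uniformly Lipschitz in $a$, so near such a point $\mathcal A$ coincides with $\{D_1\ge0\}$. By Lemma 4, every positive point of $\mathcal A$ therefore has a left neighbourhood in $\mathcal A$, and no zero of $D_1$ is an interior point. Thus $\mathcal A=[0,a_*]$, where $a_*$ is the first zero of $D_1$.

Parts 1 and 2 of Theorem 1 now follow from the spectral and nonlinear analysis above. If $a>a_*$ and both $D_1$ and $D_N$ were nonnegative, Lemmas 1 and 3 would place $a$ in $\mathcal A$. This proves part 3. ∎

## IV. Stability conditions in the limiting cases

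**The critical delay.** Setting $\nu=0$ in (11) gives

$$S'(a)=\int|z|J\,dz=\frac4{\pi^2}\sum_{n\text{ odd}}\frac{D_n}{n^2},$$

which is positive on $[0,a_*]$. This proves the necessary condition proposed heuristically in [5,6]. It also shows that the right side of (2) increases strictly on $[0,a_*]$. For a log-concave kernel, a state with $0\le a<a_*$ therefore exists exactly when

$$\sin\alpha\le\omega<S(a_*)+a_*/\tau_m.$$

This stable state is unique and has the lowest nonnegative frequency. For $\alpha=0$ and $0<\omega\le S(a_*)$, it exists at every delay. For larger $\omega$, it loses stability at $\tau_m=a_*/(\omega-S(a_*))$ and stable synchrony never returns. The synchronous branch has no fold at $a_*$, so the transition breaks translation symmetry and is not a saddle-node of synchronous states.

**Global and local coupling.** Take $\alpha=0$, $G\propto e^{-\kappa|z|}$ and $\zeta=\kappa-ia$. Then

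$$D_1\propto\operatorname{Re}\frac{\pi^2(1-e^{-\zeta})-2\zeta^2e^{-\zeta}}{\zeta(\zeta^2+\pi^2)}.$$

For $\kappa=0$ this gives

$$D_1=\frac{\sin a}a\,\frac{\pi^2-2a^2}{\pi^2-a^2}, \tag{12}$$

so $a_*=\pi/\sqrt2$, in agreement with [6]. The expression (12) is positive again for $2\pi<a<3\pi$, where synchrony is unstable. The inequality $D_1>0$ must therefore be restricted to its first interval.

For $\kappa\ge\pi$, (4) gives $a_*\le\kappa$, and $D_1=0$ yields $3a_*^2=\kappa^2+\pi^2+O(\kappa^4e^{-\kappa})$. In terms of the mean delay $\bar\tau=\tau_m\int|z|G\,dz$, the threshold is

$$\Omega\bar\tau=\frac1{\sqrt3}\sqrt{1+\frac{\pi^2}{\kappa^2}}+O(\kappa^2e^{-\kappa}).$$

The local limit $1/\sqrt3$ of [3,6] is thus approached algebraically, whereas the fit in [5,6] approaches its limit exponentially.

**Zero delay.** Without delay, the twisted state $\phi=\Omega t+\pi kx$ has growth rates $-\cos\alpha\;D_n(\pi|k|)$, with $D_n$ evaluated at zero lag. For a log-concave kernel it is therefore linearly stable exactly when $\pi|k|$ is below the zero-lag value of $a_*$. This extends the top-hat criterion of Wiley, Strogatz and Girvan [15].

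**Without log-concavity, synchrony can return.** Take $\alpha=0$ and $G\propto1+H\mathbf 1_{|z|<\epsilon}$, with $H\pi^2\epsilon^3/6=0.64$. As $\epsilon\to0$, $D_1$ is a positive multiple of (12) plus $0.64+o(1)$. The expression (12) is below $-0.67$ at $a=4\pi/3$ and above $-0.60$ at $a=3\pi/2$. By Theorem 2, for small $\epsilon$ synchrony is stable near $a=0$, unstable at $4\pi/3$, and stable again at $3\pi/2$.

**Without monotonicity, oscillatory instability is possible.** Take $\alpha=0$ and $a=7\pi/10$, so that $z_0=5/7$. Let $\varphi$ be a smooth probability density supported near $4/7$. Choose $G\ge0$ so that $J\propto5\varphi(z)-\frac12\varphi(1-z/2)$ on $[0,1]$. Since $W_{2q}\le4W_q$,

$$D_n\propto\int\varphi\,(5W_{\pi n}-W_{2\pi n})\,dz>0\qquad\text{for all }n\ge1.$$

As $\varphi$ concentrates and $\tau_m\to\infty$, the function $\Delta_7(\mu/\tau_m)$ tends locally uniformly to a positive multiple of $(1-y)(4+4y-y^2)$, where $y=e^{-2\mu/7}$. The root $y=2-2\sqrt2$ lies in $(-1,0)$. By Hurwitz's theorem there is a nonreal unstable eigenvalue, although every $D_n$ is positive.

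## V. Conclusions and Discussion

For log-concave coupling, one number $a_*$, which depends only on the kernel and the lag, decides the stability of every synchronous state with $\Omega\ge0$ away from the threshold itself. This establishes the marginal stability curve of [5,6] and shows that it is no special feature of the exponential kernel. It also identifies why the higher branches fail: the first mode or the mode numbered by the sign changes of $\cos(az+\alpha)$ always grows.

We have not treated negative lag with positive frequency, the direction of the bifurcation at $a_*$, or traveling waves with delay. In the last case the effective coupling is no longer even, so the comparison in Lemma 3 does not apply directly.

## References

1. M. K. S. Yeung and S. H. Strogatz, Phys. Rev. Lett. **82**, 648 (1999).
2. M. G. Earl and S. H. Strogatz, Phys. Rev. E **67**, 036204 (2003).
3. S. M. Crook, G. B. Ermentrout, M. C. Vanier and J. M. Bower, J. Comput. Neurosci. **4**, 161 (1997).
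4. D. H. Zanette, Phys. Rev. E **62**, 3167 (2000).
5. G. C. Sethia, A. Sen and F. M. Atay, Phys. Rev. E **81**, 056213 (2010).
6. G. C. Sethia, A. Sen and F. M. Atay, *Phase locked solutions and their stability in the presence of propagation delays*, arXiv:1105.3582 (2011).
7. G. C. Sethia and A. Sen, Phys. Rev. E **84**, 066203 (2011).
8. C. R. Laing, *Travelling waves in arrays of delay-coupled phase oscillators*, Chaos **26**, 094802 (2016).
9. An, Ho, Kim and Choe, *Stability of the twisted states in a ring of oscillators interacting with distance-dependent delays*, Physica D **464**, 134204 (2024).
10. Y. Sinha *et al.*, Phys. Rev. E **112**, 054204 (2025).
11. K. L. Rossi, A. Mihara, L. E. Muller, R. O. Medrano-T and R. C. Budzinski, arXiv:2609.02047 (2026).
12. S. Karlin, *Total Positivity* (Stanford University Press, 1968).
13. I. Gelfand, D. Raikov and G. Shilov, *Commutative Normed Rings* (Chelsea, 1964).
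14. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
15. D. A. Wiley, S. H. Strogatz and M. Girvan, Chaos **16**, 015103 (2006).
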